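\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Infinite-dimensional Skorokhod problems\\ without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Harrison--Reiman reflection problem $Z=X+(I-K)Y\ge0$ on $L^1$ for positive kernels $K$ whose spectral radius is one or larger. For recurrent $K$, we prove that a unique mass-conserving solution exists when the total mass of the input stays positive, and that no solution exists when it becomes negative. The solution map is continuous, but in infinite dimensions it has no modulus of continuity. For uniformly integrable kernels of any spectral radius, we give a necessary and sufficient condition for local solvability. We also construct critically reflected Brownian motion indexed by $\ZZ^d$, determine its lifetime and prove uniqueness under a subquadratic growth condition.

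{\it Keywords:}\, Skorokhod problem, oblique reflection, closed network, reflected Brownian motion, divisible sandpile
\end{abstract}

\section{Introduction}

Harrison and Reiman \cite{HR} solved the Skorokhod problem $Z=X+(I-K)Y\ge0$ in an orthant when $K$ is a nonnegative matrix with spectral radius $\rho(K)<1$. Clarke, Pang and Wu \cite{CPW1,CPW2} recently extended this theory to integral operators on $L^1$, again with $\rho(K)<1$, in order to treat large open queueing networks. This hypothesis excludes closed networks, and all other systems in which the reflection only redistributes mass. For $\rho(K)\ge1$, finite closed networks were treated by Chen and Mandelbaum \cite{CM1,CM2}. Baker, Hambly and Jettkant \cite{BHJ} treated Brownian inputs for finite matrices and for the rank one operator $Kf=\alpha\EE f$. Infinite chains of competing Brownian particles are studied in \cite{BBR}. As far as we know, the problem for general kernels with $\rho(K)\ge1$ has remained open, and our purpose is to solve it.

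The contraction argument is no longer available. In fact, we shall see that the regulator $Y$ need not be integrable and that the solution map need not be uniformly continuous. We use instead a monotone approximation, together with a bound for the variation of $Y$ on short intervals in terms of the oscillation of $X$. For normal reflection in $\mathbb R^d$, such bounds are due to Tanaka \cite{tanaka} and Saisho \cite{saisho}. Here the constant in their bound is replaced by the Green operator of $K$, killed on a set where the solution stays positive. Conservation of mass guarantees that such a set exists. For inputs which do not depend on time, our approximation is the filling scheme of Chacon and Ornstein \cite{CO} and Rost \cite{rost}. On a graph it is then the toppling of a divisible sandpile, for which conservation of mass is a standard tool \cite{FMR,LMPU,BPS}.

Section 2 contains the definitions and the basic estimate. In Section 3, we prove existence, uniqueness and continuity for recurrent kernels, and show that there is no modulus of continuity. We also treat transient kernels, so that every irreducible substochastic kernel is covered. No compactness is assumed there. In Section 4, we allow any spectral radius, assume that the kernel is uniformly integrable, and characterize local solvability. In Section 5, we turn to stationary inputs on $\ZZ^d$, find the sharp growth class for uniqueness, and apply the result to Brownian motions.

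\section{Preliminary}

Let $(E,m)$ be a nonzero $\sigma$-finite measure space. We write $\int f=\int_Ef\,dm$, and $L^1_+$ for the nonnegative functions in $L^1$. Let $K(x,dy)$ be a nonnegative kernel such that $Kf(x)=\int f(y)K(x,dy)$ defines a bounded operator on $L^1$. We apply $K$ also to nonnegative functions which are not integrable, and put $G=\sum_{n\ge0}K^n$. Relations between functions on $E$ are understood almost everywhere, with an exceptional set which does not depend on time.

\begin{defin}
We consider the following conditions on $K$.
\begin{enumerate}
\item[{\rm (T)}] $Gf<\infty$ for every $f\in L^1_+$.
\item[{\rm (R)}] $\|K\|\le1$, and $Gf=\infty$ for every nonzero $f\in L^1_+$.
\item[{\rm (U)}] $\|1_{B_j}K\|\to0$ whenever the sets $B_j$ decrease to a null set.
\end{enumerate}
\end{defin}

Condition (T) holds if $\rho(K)<1$, while (R) implies $\rho(K)=1$. Suppose that $\|K\|\le1$ and that $K$ is irreducible, that is, $Gf>0$ for every nonzero $f\in L^1_+$. Then Hopf's decomposition shows that either (T) or (R) holds \cite[Chapter 3]{krengel}. Condition (U) holds if $K(x,dy)\le w(x)m(dy)$ with $w\in L^1$. In particular, it holds for finite matrices and for bounded kernels on $[0,1]^2$.

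All paths are c\`adl\`ag on $[0,T]$ and are given the value $0$ at time $0-$. We write $a\preceq a'$ if $a'-a$ is nondecreasing on $\{0-\}\cup[0,T]$, and $a^*=\sup_t|a_t|$. As in \cite{CPW1,CPW2}, the space $\cD$ of inputs consists of the measurable families of paths $X=(X_t(x))$ with
\[
\|X\|=\int X^*<\infty .
\]

\begin{defin}
A solution for the input $X$ is a pair $(Z,Y)$ of measurable families of paths such that $Y\succeq0$, $KY_T<\infty$ and
\begin{align}\label{SP}
Z_t=X_t+Y_t-KY_t\ge0\quad(0\le t\le T),\qquad \int_{[0,T]}Z_t\,dY_t=0 .
\end{align}
It is called conservative if $\int Z_t=\int X_t$ for all $t$.
\end{defin}

For a real path $a$, put $L(a)_t=\sup_{s\le t}(-a_s)^+$ and $\Gamma(a)=a+L(a)$. By Skorokhod's lemma, (\ref{SP}) is equivalent to $Y=L(X-KY)$ and $Z=\Gamma(X-KY)$.

A {\it cell} is a point $\{t\}$ or an open interval $(s,t)$. A finite partition of $[0,T]$ divides it into finitely many cells. We define the terminal value $a_I$, the increment $a(I)$ and two oscillations of $a$ on a cell $I$ by
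\begin{align*}
I=\{t\}:&\quad a_I=a_t,\quad a(I)=a_t-a_{t-},\quad \omega_I(a)=|a(I)|,\quad \omega^\circ_I(a)=0,\\
I=(s,t):&\quad a_I=a_{t-},\quad a(I)=a_{t-}-a_s,\quad
\omega_I(a)=\omega^\circ_I(a)=\sup_{s\le u,v<t}|a_u-a_v| .
\end{align*}

\begin{lem}\label{oned}
Let $c\succeq0$, $\ell=L(a-c)$ and $z=\Gamma(a-c)$.
\begin{enumerate}
\item[$(1)$] $L(a)\preceq\ell$ and $z\le\Gamma(a)\le2a^*$.
\item[$(2)$] $z_u\le z_s+\sup_{s\le r\le u}(a_u-a_r)$ for $s\le u$.
\item[$(3)$] $\ell(I)\le c(I)+\omega_I(a)$ for every cell $I$. If $\ell(I)>0$, then $z_I\le\omega^\circ_I(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=a-c$. For $s\le u$, where $s$ may be a left limit, the definition of $L$ gives
\begin{align*}
z_u&=\max\Bigl\{z_s+b_u-b_s,\ \sup_{s\le r\le u}(b_u-b_r)\Bigr\},&
\ell_u-\ell_s&=\sup_{s\le r\le u}(b_s-b_r-z_s)^+ .
\end{align*}
The first formula gives (2) and, with $s=0-$, the bounds for $z$ in (1). The second formula then gives $L(a)\preceq\ell$ and the bound for $\ell(I)$. If $\ell(I)>0$, then $z$ vanishes at some point of $I$, and the last claim follows from (2).
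\end{proof}

We approximate the solution by
\begin{align}\label{iteration}
Y^0=0,\qquad Y^{n+1}=L(X-KY^n),\qquad Z^{n+1}=\Gamma(X-KY^n).
\end{align}
This is the iteration of \cite{HR}. For matrices, comparison properties like the following are well known \cite{KW,rama}.

\begin{lem}\label{minimal}
Let $X\in\cD$. Then $Y^n_T\in L^1$, $Y^n\preceq Y^{n+1}$ and $0\le Z^{n+1}\le Z^n\le2X^*$. Denote the pointwise limits by $Y\in[0,\infty]$ and $Z$.
\begin{enumerate}
\item[$(1)$] If $Y_T<\infty$, the convergence is uniform in $t$ and $(Z,Y)$ is a solution. If moreover $X$ is continuous and $X_0\ge0$, then $(Z,Y)$ is continuous and $Y_0=0$.
\item[$(2)$] If $(Z',Y')$ is any solution, then $Y_T<\infty$, $Y\preceq Y'$ and $Z'\le Z$.
\item[$(3)$] If $X\le\tilde X$, then $Y^n(\tilde X)\le Y^n(X)$. If $X\preceq\tilde X$, then $Y^n(\tilde X)\preceq Y^n(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $Y^{n+1}_T\le X^*+KY^n_T$, which gives the integrability. The operator $K$ preserves $\le$ and $\preceq$, and $L$ reverses both, by its definition and Lemma~\ref{oned} (1). Induction now gives the monotonicity in $n$, the claim (3), and the relations $Y^n\preceq Y'$ and $Z'\le Z^n$, which prove (2).

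Suppose $Y_T<\infty$. Since $Z^{n+1}_T\ge0$, we have $KY^n_T\le X_T+Y^{n+1}_T$, and so $KY_T<\infty$. Hence
\[
(Y-Y^n)^*=Y_T-Y^n_T\to0,\qquad (KY-KY^n)^*=KY_T-KY^n_T\to0 .
\]
As $L$ is continuous in the uniform norm, $Y=L(X-KY)$. Under the additional assumption, each $Y^n$ and $KY^n$ is continuous and starts from $0$, and so are the limits.
\end{proof}

When $Y_T<\infty$, we call $(Z,Y)$ the {\it minimal solution}. The next lemma is our basic estimate. It does not assume that a solution exists.

\begin{lem}\label{local}
Let $I$ be a cell. Put $Z_I=\lim_nZ^n_I$,
\begin{align}\label{AI}
A_I=\{x:\ Z_I(x)>\omega_I^\circ(X(x))\},
\end{align}
and $B=E\setminus A_I$. Then, for all $n$,
\[
Y^n(I)\le\sum_{k\ge0}(1_BK)^k\,\omega_I(X).
\]
\end{lem}

\begin{proof}
On $A_I$ we have $Z^{n+1}_I\ge Z_I>\omega^\circ_I(X)$. Therefore Lemma~\ref{oned} (3), with $c=KY^n$, gives
$Y^{n+1}(I)\le1_B\bigl(K(Y^n(I))+\omega_I(X)\bigr)$.
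The claim follows by induction.
\end{proof}

\section{Skorokhod problems with recurrent or transient kernels}

For $X\in\cD$, let $M_t=\int X_t$ be its total mass. Our main result on the critical case is as follows.

\begin{thm}\label{main}
Assume {\rm (R)} and let $X\in\cD$.
\begin{enumerate}
\item[$(1)$] If $\inf_tM_t>0$, there is exactly one conservative solution, and it is the minimal solution.
\item[$(2)$] If $M_t<0$ for some $t$, there is no solution.
\item[$(3)$] The map $X\mapsto Z$ given by $(1)$ is continuous from $\{X\in\cD:\inf_tM_t>0\}$ to $\cD$.
\end{enumerate}
\end{thm}

\begin{rem}{\rm
(1) Let $K$ be the simple random walk on $\ZZ$, and let $X_t=1_{\{0\}}-\frac12 1_{\{1\}}$ for all $t$. For each $0\le\lambda\le1$, the pair
\[
Y_t(x)=1_{\{x\ge1\}}+\lambda x^+,\qquad Z_t=\tfrac{1-\lambda}{2}1_{\{0\}}
\]
is a solution. It is conservative only for $\lambda=0$, and $Y$ is never summable. Thus we cannot require $Y_T\in L^1$, and we cannot omit the word ``conservative''.

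\noindent
(2) When $\inf_tM_t=0$, the total mass does not decide solvability. The input $X=0$ has a solution, while the input in Corollary~\ref{BM} has none on $[0,t_*]$.
}\end{rem}

We need three facts from the potential theory of $K$. The third rests on the ratio ergodic theorem of Chacon and Ornstein \cite{CO}, \cite[Chapter 3]{krengel}: under (R), for $f,g\in L^1_+$ with $g\ne0$,
\begin{align}\label{ratio}
\frac{\sum_{k<n}K^kf}{\sum_{k<n}K^kg}\longrightarrow\frac{\int f}{\int g}\qquad\mbox{almost everywhere}.
\end{align}

\begin{lem}\label{potential}
Assume {\rm (R)}. Let $m(A)>0$ and $B=E\setminus A$.
\begin{enumerate}
\item[$(1)$] If $f\in L^1_+$ and $V=\sum_{k\ge0}(1_BK)^kf$, then $V<\infty$ and $\int_AKV\le\int f$.
\item[$(2)$] If $0\le W<\infty$, $KW=W$ and $W=0$ on $A$, then $W=0$.
\item[$(3)$] If $W\ge0$, $W$ and $KW$ are finite, and $W-KW\in L^1$, then $\int(W-KW)\le0$.
\end{enumerate}
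\end{lem}

\begin{proof}
(1) Put $f_k=(1_BK)^kf$. Then $\int_AKf_k\le\int f_k-\int f_{k+1}$, and summation gives $\int_AKV\le\int f$. Let $N=\{V=\infty\}$. Since $V=f+1_BKV$, we have $N\subset B$ and $KV<\infty$ on $B\setminus N$. We also know that $KV<\infty$ on $A$. Hence $K(x,N)=0$ for $x\notin N$. Consequently, if $g\in L^1_+$ vanishes outside $N$, then $Gg=0$ on $A$. By (R), $N$ is null.

(2) We have $GW=0$ on $A$, so $W=0$ by (R).

(3) Put $f=W-KW$. Iterating $W+f^-=KW+f^+$, we get
\[
\sum_{k<n}K^kf^+\le W+\sum_{k<n}K^kf^- .
\]
If $\int f^+>\int f^-$, the left side tends to infinity by (R), and the inequality contradicts (\ref{ratio}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
If a solution exists, then the minimal solution exists. Lemma~\ref{potential} (3) with $W=Y_t$ gives
\begin{align}\label{massupper}
0\le\int Z_t\le M_t .
\end{align}
This proves (2).

Now let $c=\inf_tM_t>0$. Since $\|K\|\le1$ and $Y^n\le Y^{n+1}$,
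\[
\int Z^{n+1}_t=M_t+\int Y^{n+1}_t-\int KY^n_t\ge M_t .
\]
By dominated convergence, $\int Z_t\ge M_t$ for all $t$, and $\int Z_I\ge c$ for every cell $I$. Dominated convergence also shows that $\int\omega_I(X)\to0$ as $h\downarrow0$, for $I=(t,t+h)$ and for $I=(t-h,t)$. By compactness, there is a finite partition of $[0,T]$ all of whose cells satisfy $\int\omega_I^\circ(X)<c$. For these cells,
\begin{align}\label{positive}
m(A_I)>0 .
\end{align}
Lemma~\ref{local} and Lemma~\ref{potential} (1) give $\sup_nY^n(I)<\infty$. Summing over the cells, we obtain $Y_T<\infty$. Thus the minimal solution exists, and it is conservative by (\ref{massupper}).

Let $(Z',Y')$ be another conservative solution. Since $Z'\le Z$ and the integrals agree, $Z'=Z$. So $W=Y'-Y\succeq0$ satisfies $KW=W$, and $K(W(I))=W(I)$ for each cell of the partition. By Lemma~\ref{oned} (3), $Y'(I)=0$ on $A_I$, and hence $W(I)=0$ on $A_I$. Lemma~\ref{potential} (2) gives $W(I)=0$. This proves (1).

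We prove (3). Let $X^j\to X$. It suffices to find a convergent subsequence in every subsequence, so we may assume $\sum_j\|X^j-X\|<c$. Put $h_j=\sum_{i\ge j}(X^i-X)^*$. Then $h_j\downarrow0$, and (1) applies to the inputs $X\pm h_j$. By Lemma~\ref{minimal} (3),
\begin{align}\label{sandwich}
Y(X+h_j)\le Y(X^j)\le Y(X-h_j).
\end{align}
The two outer sequences are monotone for $\preceq$ and are dominated by $Y(X-h_1)$. Therefore they converge uniformly in $t$, together with their images under $K$. Both limits are solutions for $X$. The corresponding $Z$'s are bounded by $2(X^*+h_1)$, so both limits are conservative, and they equal $Y(X)$ by (1). Now (\ref{sandwich}) shows that $Y(X^j)\to Y(X)$ and $KY(X^j)\to KY(X)$ uniformly in $t$. Hence $(Z(X^j)-Z(X))^*\to0$, and dominated convergence completes the proof.
\end{proof}

For $\rho(K)<1$, the solution map is Lipschitz continuous \cite{CPW1}. The next theorem shows that no estimate of this kind survives under (R), even for the kernel $Kf=\int_0^1f$ on $[0,1]$.

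\begin{thm}\label{nomodulus}
Assume {\rm (R)} and that $L^1$ is infinite-dimensional. For every $n\ge1$ there are continuous, piecewise linear inputs $X,X'$ with the following properties. Their total masses are at least $1$ at all times, their total variations $($including the initial value$)$ have integral at most $5$, and
\[
\|X-X'\|=\frac1n,\qquad \|Z(X)-Z(X')\|\ge\frac12 .
\]
\end{thm}

\begin{proof}
Fix $h\in L^1_+$ with $\int h=1$. For $m(A)>0$ and $B=E\setminus A$, put
\[
V_A=\sum_{k\ge0}(1_BK)^k(1_Bh),\qquad g_A=1_A(h+KV_A).
\]
Then $V_A=0$ on $A$, $g_A=0$ on $B$, and $V_A-KV_A=h-g_A$. Lemma~\ref{potential} (1) gives $\int g_A\le1$, and then Lemma~\ref{potential} (3) gives $\int g_A=1$.

Since $L^1$ is infinite-dimensional, there are sets of positive measure which decrease to the empty set. We choose $A_n\supset A_{n-1}\supset\dots\supset A_1$ among them, in this order, so that $g_j=g_{A_j}$ satisfies
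\begin{align}\label{separated}
\int_{A_{j-1}}g_j\le\frac14\qquad(2\le j\le n).
\end{align}
Divide $[0,T]$ into $n$ intervals and let $a_1,\dots,a_n\in[0,2]$. Define $X,Y,Z$ by $X_0=Z_0=g_1$, $Y_0=0$, and by requiring that they are linear on the $j$-th interval with the respective increments
\[
\frac{2g_j-a_jh}{n},\qquad \frac{a_jV_{A_j}}{n},\qquad \frac{(2-a_j)g_j}{n}.
\]
On the $j$-th interval, $Z$ vanishes outside $A_j$ and $Y$ is constant on $A_j$. So $(Z,Y)$ is a conservative solution. The total mass is at least $1$, and the integrated total variation of $X$ is at most $5$.

Take $a_j=1$ for $X$ and $a_j=1+(-1)^j$ for $X'$. Then $(X-X')^*=h/n$, while
\[
Z_T(X)-Z_T(X')=\frac1n\sum_{j=1}^n(-1)^jg_j .
\]
Put $A_0=\emptyset$. On $A_j\setminus A_{j-1}$, the functions $g_k$ with $k<j$ vanish. Hence, by (\ref{separated}),
\[
\int\Bigl|\sum_j(-1)^jg_j\Bigr|\ge\sum_j\int_{A_j\setminus A_{j-1}}g_j-\sum_k\int_{A_{k-1}}g_k\ge\frac n2 .\qedhere
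\]
\end{proof}

The transient case is simpler, and needs no condition on the total mass.

\begin{pro}
Assume {\rm (T)}. The minimal solution exists for every $X\in\cD$. It is the only solution such that $Y_T\le Gf$ for some $f\in L^1_+$. The map $X\mapsto Z$ is continuous on $\cD$.
\end{pro}

\begin{proof}
Induction in (\ref{iteration}) gives $Y_T\le GX^*$ and $(Y(X)-Y(X'))^*\le G(X-X')^*$. Hence the minimal solution exists, and $(Z(X)-Z(X'))^*\le2G(X-X')^*$. With $h_j$ as in the proof of Theorem~\ref{main}, we have $Gh_j\downarrow0$, so the continuity follows by dominated convergence. If $(Z',Y')$ is a solution with $Y'_T\le Gf$, then $W=Y'_T-Y_T\ge0$ satisfies $W-KW=Z'_T-Z_T\le0$. Thus $W\le K^nW\le K^nGf\to0$.
\end{proof}

\section{Skorokhod problems with kernels of arbitrary spectral radius}

In this section, inputs are continuous and $X_0\ge0$. We call a solution {\it regular} if it is continuous, $Y_0=0$, and $Y_t\in L^1$ for every $t$ in its interval of definition. For $z\in L^1_+$, put
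\[
r(z)=\rho\bigl(1_{\{z=0\}}K\bigr).
\]
When $m$ is a probability measure and $Kf=\alpha\int f$, we have $r(z)=\alpha\,m(z=0)$. For this kernel and for finite matrices, the role of this quantity was found in \cite{BHJ} for Brownian inputs.

\begin{thm}\label{super}
Assume {\rm (U)} and let $z\in L^1_+$.
\begin{enumerate}
\item[$(1)$] Every input with $X_0=z$ has a regular solution on some interval $[0,t]$, $t>0$, if and only if $r(z)<1$.
\item[$(2)$] Let $X_0=z$ and $r(z)<1$. Then there is a regular solution with $r(Z_t)<1$ on an interval $J$, where either $J=[0,T]$, or $J=[0,\tau)$, the limit $Z_{\tau-}$ exists in $L^1$ and $r(Z_{\tau-})\ge1$. On each $[0,t]\subset J$, it is the only regular solution.
\end{enumerate}
\end{thm}

We use the following consequence of (U). If sets $B_j$ decrease to $N$, then $1_{B_j}K\to1_NK$ in operator norm. Since the spectral radius is upper semicontinuous,
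\begin{align}\label{usc}
\rho(1_NK)<1\quad\Longrightarrow\quad\rho(1_{B_j}K)<1\ \mbox{ for large }j .
\end{align}

\begin{lem}\label{shorttime}
Assume {\rm (U)}, $X_0=z$ and $r(z)<1$. For small $t>0$, the minimal solution exists on $[0,t]$, is regular, and satisfies $r(Z_s)<1$ for $s\le t$. Every regular solution agrees with it near time $0$.
\end{lem}

\begin{proof}
We first show that for each $\eta>0$ there is $\delta>0$ such that
\begin{align}\label{small}
\int_{\{z>0\}}(Kf-z)^+\le\eta\int f\qquad\mbox{if }f\in L^1_+,\ \int f\le\delta .
\end{align}
Otherwise there are counterexamples $f_j$ with $\int f_j\le2^{-j}$. Then $Kf_j\to0$ almost everywhere, so the sets $B_j=\{z>0\}\cap\bigcup_{i\ge j}\{Kf_i>z\}$ decrease to a null set. The left side of (\ref{small}) for $f_j$ is at most $\|1_{B_j}K\|\int f_j$. This contradicts (U).

Let $N=\{z=0\}$, and put $p(f)=\sum_{k\ge0}\int(1_NK)^kf$ for $f\in L^1_+$. The functional $p$ is additive and monotone. As $r(z)<1$, there is $C\ge1$ with $\int f\le p(f)\le C\int f$, and hence
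\begin{align}\label{gap}
p(1_NKf)=p(f)-\int f\le(1-C^{-1})\,p(f).
\end{align}
Put $b_t=\sup_{s\le t}|X_s-z|$. By (\ref{iteration}),
\[
Y^{n+1}_t\le(KY^n_t+b_t-z)^+\le b_t+1_NKY^n_t+1_{\{z>0\}}(KY^n_t-z)^+ .
\]
Take $\eta=1/(2C^2)$ in (\ref{small}). As long as $p(Y^n_t)\le\delta$, we get
\[
p(Y^{n+1}_t)\le p(b_t)+\Bigl(1-\frac1{2C}\Bigr)p(Y^n_t).
\]
If $t$ is so small that $2Cp(b_t)\le\delta$, then $p(Y^n_t)\le2Cp(b_t)$ for all $n$. So the minimal solution exists on $[0,t]$ and is regular.

Let $(Z',Y')$ be any regular solution. The sets $B_t=\{\min_{s\le t}Z'_s=0\}$ decrease to $N$ as $t\downarrow0$. By (\ref{usc}), $\rho(1_{B_t}K)<1$ for small $t$, and therefore $r(Z'_s)<1$ for $s\le t$. Put $W=Y'-Y\succeq0$. Outside $B_t$ we have $W_t\le Y'_t=0$. Everywhere we have $W_t=L(X-KY')_t-L(X-KY)_t\le KW_t$. Thus $W_t\le(1_{B_t}K)^nW_t$, which tends to $0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{super}$]
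(1) Sufficiency is contained in Lemma~\ref{shorttime}. For necessity, let $N=\{z=0\}$, $f\in L^1_+$ and $X_t=z-tKf$. A solution satisfies $Y_t\ge1_NKY_t+t1_NKf$, so that $Y_t\ge t\sum_{k\ge1}(1_NK)^kf$. If a regular solution exists for every $f$, then $p(f)<\infty$ for every $f$, with $p$ as above. The uniform boundedness principle gives $p(f)\le C\int f$. Now (\ref{gap}) yields $\|(1_NK)^n\|\le C(1-C^{-1})^n$, and so $r(z)<1$.

(2) Extending a solution beyond time $s$ amounts to solving the problem for the input $Z_s+X_{s+\cdot}-X_s$. Let $\tau$ be the supremum of the times $t$ for which there is a regular solution on $[0,t]$ with $r(Z_s)<1$ for all $s\le t$. By Lemma~\ref{shorttime}, $\tau>0$. The same lemma, applied at the last time of agreement, shows that such a solution is the only regular one on $[0,t]$. We thus obtain a solution on $[0,\tau)$. Lemma~\ref{oned} (2) gives $\limsup_{t\uparrow\tau}Z_t\le\liminf_{t\uparrow\tau}Z_t$. Since $Z\le2X^*$, the limit $Z_{\tau-}$ exists pointwise and in $L^1$.

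Suppose $r(Z_{\tau-})<1$. The sets $B_s=\{\inf_{s\le t<\tau}Z_t=0\}$ decrease to $\{Z_{\tau-}=0\}$ as $s\uparrow\tau$. By (\ref{usc}) we can fix $s$ with $\rho(1_{B_s}K)<1$. For $s<t<\tau$, Lemma~\ref{oned} (3) gives
\[
Y_t-Y_s\le1_{B_s}K(Y_t-Y_s)+2X^* .
\]
So $Y_t$ is bounded in $L^1$, and the solution extends regularly to $[0,\tau]$ with $r(Z_\tau)<1$. By Lemma~\ref{shorttime} and the definition of $\tau$, we must have $\tau=T$.
\end{proof}

\section{Reflected Brownian motion indexed by $\ZZ^d$}

Let $K$ be the transition operator of the simple random walk on $\ZZ^d$, and put $\Delta=K-I$. The equation becomes
\begin{align}\label{lattice}
Z_t(x)=X_t(x)-\Delta Y_t(x)\ge0,\qquad \int_{[0,T]}Z_t(x)\,dY_t(x)=0,\qquad x\in\ZZ^d .
\end{align}
Here $X$ is random and is not summable in $x$. We consider solutions for each realization separately, and do not require them to be adapted or stationary. Since $K$ has finite range, the iteration (\ref{iteration}) and Lemma~\ref{minimal} (1), (2) apply to every realization.

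Let $Q_R=\ZZ^d\cap[-R,R]^d$. We say that $W:\ZZ^d\to[0,\infty)$ is {\it subquadratic} if
\[
\liminf_{R\to\infty}R^{-d}\,\#\{x\in Q_R:\ W(x)>\ep R^2\}=0\qquad\mbox{for every }\ep>0 .
\]
This holds if $W(x)=o(|x|^2)$. By Fatou's lemma, it also holds almost surely for every finite stationary random field, without any moment assumption.

\begin{thm}\label{latticethm}
Let $X$ be stationary and ergodic under the shifts of $\ZZ^d$, with $\EE X^*(0)<\infty$ and $\inf_t\EE X_t(0)>0$. Then almost surely the minimal solution of $(\ref{lattice})$ exists, and it is the only solution for which $Y_T$ is subquadratic. It is a shift covariant and nonanticipating function of $X$, and $\EE Z_t(0)=\EE X_t(0)$.
\end{thm}

\begin{rem}{\rm
The growth condition is sharp. Let $X\equiv1$, so that the minimal solution is $Y=0$. Let $\varphi$ be the piecewise linear function with $\varphi(k)=d\,k(k+1)$ for integers $k\ge0$ and $\varphi=0$ on $(-\infty,0]$. Put $Y_0=0$ and $Y_t(x)=\varphi(x_1-1/t)$. Then $0\le\Delta Y_t\le1$, and $\Delta Y_t(x)=1$ when $x_1\ge1/t$. So this is a second continuous solution, and $Y_T(x)=O(|x|^2)$.
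}\end{rem}

Uniqueness follows from the next lemma. It is a random, discrete form of the quadratic nondegeneracy in the obstacle problem \cite{caffarelli}, and we prove it by an iteration of De Giorgi type. We use two standard facts about the random walk \cite[Chapters 2 and 6]{LL}. First, by the local limit theorem, the lazy walk $P=(I+K)/2$ satisfies
\begin{align}\label{llt}
P^{r^2}(0,x)\ge c_dr^{-d}\qquad(x\in Q_r)
\end{align}
for all large integers $r$. Second, if $W\ge0$ and $\Delta W\ge0$, then
\begin{align}\label{mvi}
\max_{Q_{R/2}}W\le C_dR^{-d}\sum_{Q_R}W
\end{align}
for large $R$. This follows by averaging over $r$ the bound $O(r^{1-d})$ for the exit distribution from a ball of radius $r$.

\begin{lem}\label{liouville}
Let $0\le f\le1$ and $g\ge0$ be stationary ergodic fields with $\EE f(0)>0$ and $\EE g(0)<\infty$. Then almost surely, every subquadratic function $W\ge0$ with
\begin{align}\label{obstacle}
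f\,1_{\{W>0\}}\le\Delta W\le g
\end{align}
vanishes identically.
\end{lem}

\begin{proof}
Put $\mu(R)=\max_{Q_R}W$. By Hopf's ergodic theorem, $\sum_{k<n}P^kg(0)=O(n)$ almost surely. Hence
\[
P^nW(0)\le W(0)+\frac12\sum_{k<n}P^kg(0)=O(n).
\]
By (\ref{llt}) and (\ref{mvi}), $\mu(R)=O(R^2)$. Since $W$ is subquadratic, it follows that $\liminf_RR^{-d-2}\sum_{Q_R}W=0$. Another application of (\ref{mvi}) gives
\begin{align}\label{goodscale}
\liminf_{R\to\infty}R^{-2}\mu(R)=0 .
\end{align}

We claim that there are $\ep_0>0$ and an almost surely finite $R_0$, both independent of $W$, such that
\begin{align}\label{decay}
R\ge R_0,\quad \mu(4R)\le\ep_0R^2\quad\Longrightarrow\quad\mu(R)\le\frac1{16}\mu(4R).
\end{align}
Put $\kappa=2^{-d-2}\EE f(0)$ and $q=c_d\kappa/2$. By Doob's inequality, there is $A\ge1$ such that, for every $r$, the lazy walk from $0$ leaves $Q_{Ar}$ within $r^2$ steps with probability at most $q$. Choose $k$ with $(1-q)^k\le1/16$, and put $\delta=1/(2kA)$ and $r=\lfloor\delta R\rfloor$.

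Apply the ergodic theorem to the dilates by $R$ of the finitely many cubes of a grid of mesh $\delta/2$ in $[-4,4]^d$. For $R\ge R_0$, we obtain
\[
\sum_{x+Q_r}f\ge2\kappa r^d\qquad\mbox{for all }x\in Q_{2R}.
\]
Let $\psi\ge0$ be a smooth function with compact support in $(-4,4)^d$ which equals $1$ on $[-3,3]^d$. By (\ref{obstacle}) and summation by parts,
\[
\sum_{Q_{3R}}f1_{\{W>0\}}\le\sum_x\psi(x/R)\Delta W(x)\le CR^{d-2}\mu(4R)\le C\ep_0R^d .
\]
So, if $\ep_0$ is small, $W$ has at least $\kappa r^d$ zeros in $x+Q_r$ for every $x\in Q_{2R}$. By (\ref{llt}), the lazy walk from $x$ is at one of these zeros at time $r^2$ with probability at least $2q$. With probability at least $q$, it therefore reaches a zero of $W$ before leaving $x+Q_{Ar}$. As $W$ is subharmonic, optional stopping gives
\[
W(x)\le(1-q)\max_{x+Q_{Ar+1}}W\qquad(x\in Q_{2R}).
\]
We have $k(Ar+1)\le R$ for large $R$. Applying the last inequality $k$ times, we get $\mu(R)\le\mu(2R)/16$, which proves (\ref{decay}).

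Let $0<\ep\le\ep_0$. By (\ref{goodscale}), there is $R\ge R_0$ with $\mu(4R)\le\ep R^2$. By (\ref{decay}), the same inequality holds for $R/4$, and so on, until we reach a radius in $[R_0/4,R_0)$. Hence $\mu(R_0)\le\ep R_0^2$. Since $\ep$ is arbitrary and $R_0$ may be enlarged, $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{latticethm}$]
Let $E$ be the space of realizations of $X$, let $m$ be the law of $X$, and let $\theta_x$ be the shifts. The kernel $\hat Ku=(2d)^{-1}\sum_{|e|=1}u\circ\theta_e$ preserves integrals. A bounded function with $\hat Ku=u$ is shift invariant, by the strict convexity of the $L^2$ norm, and so it is constant. Hence Hopf's ergodic theorem shows that $\hat K$ satisfies (R). Apply Theorem~\ref{main} to $\hat K$ and the input $X(0)$. Composition with $\theta_x$ turns the iteration (\ref{iteration}) for $\hat K$ into the one for (\ref{lattice}). So the minimal solution exists almost surely, and $\EE Z_t(0)=\EE X_t(0)$. It is covariant and nonanticipating because each iterate is. In particular, $Y_T$ is subquadratic.

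Take the partition in the proof of Theorem~\ref{main}. For each of its cells $I$, put
\[
f=\min\bigl\{1,(Z_I-\omega^\circ_I(X))^+\bigr\},\qquad g=Z_I\le2X^* .
\]
By (\ref{positive}), $\EE f(0)>0$. Fix a realization for which Lemma~\ref{liouville} holds for all these finitely many pairs. Let $(Z',Y')$ be a solution with $Y'_T$ subquadratic, and put $W=Y'-Y\succeq0$. We show that $W=0$, one cell after another.

Suppose that $W$ vanishes before the cell $I$. Then $W_I=W(I)\le Y'(I)$, and $W_I$ is subquadratic. Moreover $\Delta W_I=Z_I-Z'_I$ lies between $0$ and $g$. At a site where $W_I>0$ we have $Y'(I)>0$, so $Z'_I\le\omega^\circ_I(X)$ by Lemma~\ref{oned} (3), and $\Delta W_I\ge f$. Thus $W_I$ satisfies (\ref{obstacle}), and $W_I=0$.
\end{proof}

We now specialize to Brownian inputs. A finite closed network driven by independent Brownian motions without drift breaks down in finite time \cite{BHJ}. The case $b=0$ below shows that the infinite lattice does not.

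\begin{cor}\label{BM}
Let $X_t(x)=\xi(x)+bt+B_t(x)$. Here the $B(x)$ are independent standard Brownian motions, and the $\xi(x)\ge0$ are independent of them and i.i.d., with mean $z>0$ and finite variance. Put $t_*=z/|b|$ if $b<0$, and $t_*=\infty$ otherwise.
\begin{enumerate}
\item[$(1)$] Equation $(\ref{lattice})$ has a continuous strong solution on $[0,t_*)$. Almost surely it is the only solution such that $Y_t$ is subquadratic for all $t<t_*$.
\item[$(2)$] If $t_*<\infty$, then almost surely there is no solution on $[0,t_*]$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{latticethm} to a sequence $T\uparrow t_*$. For (2), we use a theorem of Levine, Murugan, Peres and Ugurcan \cite[Theorem 1.1 and Corollary 2.8]{LMPU}. It states that, if $s$ is an i.i.d. field with mean $1$ and finite nonzero variance, then almost surely there is no $u:\ZZ^d\to[0,\infty)$ with $s+\Delta u\le1$. The field $s=1-X_{t_*}$ satisfies these assumptions, whereas a solution would give $s+\Delta Y_{t_*}=1-Z_{t_*}\le1$.
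\end{proof}

\begin{rem}{\rm
Our example showing that the growth condition is needed has a constant input. We do not know whether this condition can be dropped for independent Brownian inputs.
}\end{rem}

\end{document}
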